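\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\ep{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Macroscopic non-frozen clusters in frozen percolation:\\ a proof with three circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{BLN}, van den Berg, de Lima and Nolin studied percolation on the square lattice in which a cluster stops
growing once its diameter reaches $N$. They proved that, for all $0<a<b<1$, the final cluster of the origin has diameter
between $aN$ and $bN$ with probability bounded away from $0$. Most of their proof goes into a configuration of paths
which forces a circuit around the origin to freeze.

We show that this configuration is not needed. Translation invariance alone gives a positive chance that something
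freezes near the origin, and a short comparison argument passes this freezing on to the circuit. The only geometry that
remains is three circuits in concentric square annuli.
\end{abstract}

\section{Introduction and statement of the result}

Consider the square lattice, with vertex set $\Z^2$ and nearest-neighbour edges, and measure diameters in the maximum
norm. Fix a positive integer $N$, and call a cluster \emph{giant} if its diameter is at least $N$.

The edges carry independent times $\tau_e$, uniform on $(0,1)$. The \emph{$N$-parameter frozen percolation process}
starts with every edge closed, and the edge $e$ makes a single attempt to open, at time $\tau_e$. If, just before that
time, an endpoint of $e$ lies in a giant open cluster, the attempt fails and we say that $e$ is \emph{blocked}.
Otherwise $e$ is open at all times $t\ge\tau_e$. A giant open cluster therefore never changes after it has formed, and
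its vertices are called \emph{frozen}. The interaction has finite range, so the process is well defined (see
\cite{BLN}). We write $C^{(N)}$ for the open cluster of the origin at time $1$.

The model goes back to Aldous \cite{Al}, who worked on the binary tree and froze the infinite clusters. Benjamini and
Schramm observed that his process has no analogue on the square lattice (see \cite{BT}, Section 3). This led van den
Berg, de Lima and Nolin \cite{BLN} to introduce the parameter $N$, and to ask how large $C^{(N)}$ is as $N\to\infty$.
Kiss \cite{Ki} later used near-critical percolation to show that its diameter is typically of order $N$ and smaller than
$N$. (He treats the triangular lattice, and indicates the changes needed for the square lattice.) That statement does
not say whether a prescribed range of diameters occurs. The answer to this question is the main result of \cite{BLN},
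of which we give a simpler proof.

\begin{thm}[van den Berg, de Lima and Nolin]\label{mainthm}
For all $0<a<b<1$,
$$\liminf_{N\to\infty}\P\left(aN<\operatorname{diam} C^{(N)}<bN\right)>0.$$
\end{thm}

The plan, which we take from \cite{BLN}, is to trap the origin inside a circuit that is complete at some time $s<1/2$
and freezes by time $1/2$, while a closed dual circuit keeps its cluster away from the origin. The difficulty is to make
the circuit freeze, since other clusters may freeze first and obstruct it. In \cite{BLN} this is done by attaching a
long open arm to the circuit, enclosing both in a closed dual circuit of matching shape, excluding competing clusters by
two more dual paths, and delaying the arm at a bottleneck. These events are then decoupled by conditioning on two
extremal circuits. The same construction is used in \cite{BN2}, Section 3.1, and we know of no other earlier proof.

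Here we do not specify how the circuit freezes. We show that an open circuit is frozen at time $1/2$ whenever, for
\emph{some} choice of the times on and inside it, some vertex on or inside it would be frozen at time $1/2$. If these
times are chosen afresh at random, we see an unconditioned copy of the process, for which translation invariance gives
the required bound. The last step of Lemma \ref{lem1}, the use of an innermost circuit, and the idea of choosing $s$ so
that a subtraction leaves $\alpha/2$, as in \eqref{half}, come from \cite{BLN}. Concentric circuits at two different
times also appear in \cite{BN1}, for freezing by volume.

\section{Proof of Theorem \ref{mainthm}}

Put $\ep=(b-a)/5$ and let $N\ge 8/\ep$. For $1\le i\le4$, let $B_i\subset\R^2$ be the closed square with centre $0$ and
side length $(a+i\ep)N$. The vertices of $B_1$ form a box of diameter larger than $aN$, and $B_4$ has diameter smaller
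than $bN$. For $1\le i\le 3$, let $A_i=B_{i+1}\setminus B_i$. A circuit, or dual circuit, \emph{in $A_i$} is one that is
contained in $A_i$ and surrounds $B_i$. For a circuit $\gamma$, let $D(\gamma)$ be the closed region that it bounds.

An edge $e$ is \emph{$t$-open} if $\tau_e\le t$. Otherwise $e$ and its dual edge are \emph{$t$-closed}. These words
refer to ordinary percolation: an edge that is open at time $t$ in the frozen process is $t$-open, but a $t$-open edge
may have been blocked.

Call a family of times \emph{regular} if its values are distinct and all its $1/2$-open clusters are finite. By Harris'
theorem (\cite{Gr}, Section 11.3), $\tau=(\tau_e)$ is almost surely regular. Any regular family determines a frozen
process up to time $1/2$: go through the edges of each $1/2$-open cluster in the order of their times.

We begin with the deterministic part of the argument.

\begin{lem}\label{lem1}
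Let $\tau$ be regular, let $s\in(0,1/2)$, and assume the following.
\begin{itemize}
\item[(i)] There is a $1/2$-closed dual circuit in $A_1$.
\item[(ii)] There is an $s$-open circuit $\gamma$ in $A_2$.
\item[(iii)] There is an $s$-closed dual circuit in $A_3$.
\item[(iv)] There is a regular family $\tau'$, differing from $\tau$ only on edges contained in $D(\gamma)$, such that
some vertex of $D(\gamma)$ is frozen at time $1/2$ in the $\tau'$-process.
\end{itemize}
Then $aN<\operatorname{diam} C^{(N)}<bN$ in the $\tau$-process.
\end{lem}

\begin{proof}
Write $D=D(\gamma)$, and call an edge \emph{outer} if it is not contained in $D$. Unless stated otherwise, we refer to
the $\tau$-process.

\smallskip\noindent
\emph{Step 1: $\gamma$ is open at time $s$.}
By (iii), up to time $s$ every open cluster that meets $\gamma$ stays in $B_4$, and so is not giant. Hence no edge of
$\gamma$ is blocked.

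\smallskip\noindent
\emph{Step 2: $\gamma$ is frozen at time $1/2$.}
Suppose it is not. A giant cluster does not fit in $D$, so it cannot meet $D$ without meeting $\gamma$. Thus no vertex
of $D$ is frozen at time $1/2$. In the $\tau'$-process, let $T\le1/2$ be the first time at which a giant open cluster
meets $D$, and let $K$ be this cluster. Before time $T$, neither process has a frozen vertex in $D$.

We claim that an outer edge $e$ with $\tau_e\le T$ is blocked in both processes or in neither. We use induction, in the
order of the times, within each of the finite $1/2$-open clusters of $\tau$. Suppose that $e$ is blocked in one of the
processes, by a giant cluster $H$. Since $H$ formed before time $T$, it avoids $D$. Its edges are therefore outer edges
that precede $e$ in the same $1/2$-open cluster. By induction they have also opened in the other process, so $e$ is
blocked there too. This proves the claim.

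In particular, the outer edges of $K$ are open at time $1/2$ in the $\tau$-process. They join every vertex of
$K\setminus D$ to $\gamma$: follow a path in $K$ from that vertex until it first meets $D$. By Step 1, the set
$\gamma\cup(K\setminus D)$ thus lies in a single open cluster at time $1/2$. The convex hull of this set contains $D$,
hence all of $K$, and taking the convex hull does not change the diameter. So the cluster of $\gamma$ is giant at time
$1/2$, a contradiction.

\smallskip\noindent
\emph{Step 3: the origin is trapped.}
By (i), the cluster of $\gamma$ at time $1/2$ does not meet $B_1$, and by Step 2 it never grows again. Hence the cluster
of any vertex of $B_1$ stays inside $\gamma$ at all times, and has diameter smaller than $bN<N$. No vertex of $B_1$ is
ever frozen, so every edge in $B_1$ opens. Thus $C^{(N)}$ contains all the vertices of $B_1$, and its diameter is also
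larger than $aN$.
\end{proof}

It remains to choose $s$ so that (i)--(iv) hold with probability bounded away from $0$. We use three classical facts on
bond percolation (see \cite{Gr}, Sections 11.3 and 11.7 for the first two).

\begin{itemize}
\item \emph{Duality.} The rectangle $[0,n+1]\times[0,n]$ has no $t$-open horizontal crossing if and only if
$[\frac12,n+\frac12]\times[-\frac12,n+\frac12]$ has a $t$-closed dual vertical crossing. For $t=1/2$ this has
probability $1/2$.

\item \emph{The RSW theorem.} For each integer $m\ge1$ there is a continuous function $g_m:[0,1]\to[0,1]$, positive on
$(0,1]$ and with $g_m(1)=1$, such that the following holds for every percolation parameter and every even $n\ge 2$. If
an $n\times n$ square is crossed horizontally with probability at least $x$, then an $mn\times n$ rectangle is crossed
lengthwise with probability at least $g_m(x)$.

\item \emph{Innermost circuits.} If there is an $s$-open circuit in $A_2$, there is a unique innermost one. The event
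that it equals a given circuit $\gamma$ depends only on the edges contained in $D(\gamma)$.
\end{itemize}

Let $F$ be the event that some vertex of $B_1$ is frozen at time $1/2$. With probability $1/2$, the rectangle
$[0,N]\times[0,N-1]$ has a $1/2$-open horizontal crossing. Such a crossing contains a vertex that is frozen at time
$1/2$: either one of its edges has been blocked, or it is entirely open and has diameter $N$. The vertices of the
rectangle can be covered by $\lceil1/a\rceil^2$ lattice translates of $B_1$, so translation invariance gives
\begin{equation}\label{alpha}
\P(F)\ge\alpha:=\frac{1}{2\lceil1/a\rceil^{2}}.
\end{equation}

Let $E_1$, $E_2$ and $E_3$ be the events in (i), (ii) and (iii). The event $E_i$ depends only on the edges whose
midpoint is in $A_i$. Put $n=2\lfloor\ep N/8\rfloor$, so that $\ep N/8\le n\le\ep N/4$, and let $h(t)$ be the
probability of a $t$-open horizontal crossing of $[0,n+1]\times[0,n]$. In the lattice as well as in its dual, each $A_i$
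contains a square frame made of four overlapping rectangles of width $n$ and length at most $N$. Lengthwise crossings of
these rectangles produce a circuit in $A_i$. With $f=(g_m)^4$ and $m=\lceil8/\ep\rceil$, duality, RSW and the
Harris--FKG inequality therefore give
\begin{equation}\label{rsw}
\P(E_1)\ge f(1/2),\qquad \P(E_2)\ge f(h(s)),\qquad \P(E_3)\ge f(1-h(s)).
\end{equation}
Fix $\delta\in(0,1/2)$, depending only on $a$ and $b$, such that $f(1-\delta)\ge1-\alpha/2$. Since $h$ is continuous,
with $h(0)=0$ and $h(1/2)=1/2$, we can choose $s=s(N)\in(0,1/2)$ with $h(s)=\delta$. By \eqref{alpha} and \eqref{rsw},
\begin{equation}\label{half}
\P(E_3\cap F)\ge\alpha-\alpha/2=\alpha/2.
\end{equation}

For a fixed circuit $\gamma$ in $A_2$, let $E_2(\gamma)$ be the event that $\gamma$ is the innermost $s$-open circuit in
$A_2$. Let $\tau^\gamma$ be obtained from $\tau$ by giving new, independent uniform times to the edges contained in
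$D(\gamma)$, and let $G(\gamma)$ be the event that $E_3\cap F$ holds for $\tau^\gamma$. The family $\tau^\gamma$ has the
same law as $\tau$, so $\P(G(\gamma))\ge\alpha/2$. Moreover, $\tau^\gamma$ is independent of $E_1\cap E_2(\gamma)$,
because this event depends only on the times that were replaced.

On $E_1\cap E_2(\gamma)\cap G(\gamma)$, the hypotheses of Lemma \ref{lem1} hold almost surely, with
$\tau'=\tau^\gamma$. Indeed, (iii) holds because $\tau$ and $\tau^\gamma$ agree on the edges that determine $E_3$, and
(iv) holds because $B_1\subset D(\gamma)$. The events $E_2(\gamma)$ partition $E_2$, which is independent of $E_1$.
Hence
\begin{align*}
\P\left(aN<\operatorname{diam}C^{(N)}<bN\right)
&\ge\sum_\gamma\P\left(E_1\cap E_2(\gamma)\right)\P(G(\gamma))\\
&\ge\frac{\alpha}{2}\,\P(E_1)\,\P(E_2)\;\ge\;\frac{\alpha}{2}\,f(1/2)\,f(\delta).
\end{align*}
The last expression is positive and does not depend on $N$, which proves Theorem \ref{mainthm}. \hfill$\square$

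\end{document}
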